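\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\WW}{\mathcal W}
\newcommand{\ee}{\mathbf e}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hyperbolicity of pacman renormalization via Runge's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dudko, Lyubich and Selinger proved that the Siegel periodic points of pacman renormalization are hyperbolic with one unstable direction. Their argument goes through transcendental dynamics on the unstable manifold. We give a shorter proof, which works on the stable side. A perturbation of the quadratic Siegel polynomial that keeps the multiplier, and has its pole at the other preimage of the fixed point, is an infinitesimal quasiconformal deformation. By Runge's theorem such perturbations are dense in a hyperplane. This forces the stable manifold to have codimension one.
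\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Universal scaling laws in one-dimensional dynamics are explained by hyperbolic periodic points of renormalization. For Siegel disks, such points were predicted in the early 1980s and constructed by McMullen \cite{McM}. Their hyperbolicity for all periodic combinatorics is a theorem of Dudko, Lyubich and Selinger \cite{DLS}, who introduced pacman renormalization to prove it.

The hard part of that theorem is that only one direction fails to contract. In this paper we deduce this from the abundance of quasiconformal (qc) deformations of a quadratic polynomial near its Siegel disk.

\subsection{Statement of the result}
A pacman is a holomorphic map between nested disks, with a fixed point $\alpha$, that becomes a double branched covering when the disks are cut along arcs from $\alpha$. It is renormalized by taking the first return map to a sector at $\alpha$ and gluing the sides of the sector; see \S\ref{ss:charts}. The rotation number then changes by an iterate of
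\begin{equation}\label{eq:rot}
\theta\mapsto\frac{\theta}{1-\theta}\quad(\theta\le 1/2),\qquad
\theta\mapsto\frac{2\theta-1}{\theta}\quad(\theta\ge 1/2).
\end{equation}
Let $\Theta_{\rm per}$ be the set of irrational periodic points of this map.

\begin{thm}[Hyperbolicity]\label{thm:main}
Let $\theta\in\Theta_{\rm per}$. There are a Siegel pacman $f_\star$ with rotation number $\theta$ and a compact analytic pacman renormalization operator $\RR$ on a Banach neighborhood of $f_\star$ with the following properties.
\begin{enumerate}
\item $\RR f_\star=f_\star$. Any Siegel pacman with rotation number $\theta$ that is a renormalization of itself is conformally conjugate to $f_\star$ near its closed Siegel disk.
\item The fixed point $f_\star$ is hyperbolic. Its unstable manifold is one-dimensional and is parametrized by the multiplier at $\alpha$.
\item For $g$ close to $f_\star$ the following are equivalent: $g$ is in the local stable manifold; $g$ has multiplier $e^{2\pi i\theta}$; $g$ is a Siegel pacman with rotation number $\theta$.
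\item Every Siegel map with rotation number $\theta$, close to $f_\star$ or not, has a pacman renormalization in the local stable manifold.
\end{enumerate}
\end{thm}

This is Theorem~1.1 of \cite{DLS} in the detailed form proved there, and we keep three conventions of that proof. The periodic point is treated as a fixed point of a high iterate. The embedding of the glued surface in the plane is chosen as part of the construction of $\RR$; our choice is in \S\ref{ss:norm}. Finally, points of the Banach neighborhood are functions, and such a pacman is called Siegel if it is a Siegel map. The pacman $f_\star$ also carries the marking by rays described in \cite[Definition~3.1]{DLS}.

\subsection{Outline of the proof}
Sections \ref{s:siegel}--\ref{s:operator} construct $f_\star$ and $\RR$. No statement of \cite{DLS} is used. The facts about Siegel disks that we quote are listed in \S\ref{ss:known}, and they concern only maps already known to be Siegel.

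Since $\RR$ is compact, the orbits converging exponentially to $f_\star$ form a local manifold $\WW$ of finite codimension. It contains the small qc deformations of $f_\star$ (Lemma~\ref{lem:conv}). Hence its tangent spaces contain the infinitesimal qc deformations, which we call horizontal vectors.

The new step is Key Lemma~\ref{key}. For the quadratic polynomial, every perturbation near the Siegel disk that keeps the multiplier is a limit of horizontal vectors. The rest of \S\ref{s:density} transfers this to a renormalization $g_0\in\WW$ of the polynomial. Then $T_{g_0}\WW$ contains a hyperplane, so $\WW$ has codimension at most one. The multiplier supplies the expanding direction (\S\ref{s:hyp}).

Extra unstable eigenvalues and neutral eigenvalues are excluded at the same time. We need no control of pullbacks for non-Siegel maps, no anti-renormalization, no maximal prepacmen, no parabolic dynamics, and no Small Orbits Theorem.

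\subsection{Historical comments}
Yampolsky \cite{Ya} made McMullen's fixed point a fixed point of a compact analytic operator. Hyperbolicity was obtained for high type by Inou and Shishikura \cite{IS}, and for the golden mean, with computer assistance, by Gaidashev and Yampolsky \cite{GaY}. The transcendental method of \cite{DLS} was adapted to critical quasicircle maps by Lim \cite{Lim}. It also underlies the current program for arbitrary rotation numbers \cite{Du,DLL}.

Several of our ingredients are borrowed. The construction of pacmen from external rays, the passage to a fixed pacman, and the qc gluing follow \cite[\S\S2--3]{DLS}; we prove them in the form we need. Convergence by deep points is McMullen's idea. Horizontal vectors come from Lyubich \cite{Ly}, and they were combined with polynomial approximation in \cite{ALM}. The Key Lemma uses a linear form of Shishikura's principle \cite{Sh} that a map may be modified on a set which orbits visit only once. The use of the $\lambda$-lemma in \S\ref{s:hyp} is due to Yampolsky \cite{Ya}. For estimates related to Lemma~\ref{lem:pull} see \cite{Pe,WYZZ}, and for a different use of Runge's theorem with Siegel disks see \cite{Ch}.

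\subsection{Notation}
Fix $\theta\in\Theta_{\rm per}$. It is a quadratic irrational, so it has bounded type. By complex conjugation we may assume $\theta<1/2$. Put
\[
\ee(t)=e^{2\pi it},\qquad \lambda=\ee(\theta),\qquad p(z)=\lambda z+z^2 .
\]
All our maps have $\alpha=0$. One can drop this restriction by translating $\alpha$ to $0$ before applying $\RR$, which only adds a zero eigenvalue.

A \emph{Siegel map} $f$ has a Siegel disk $Z_f\ni0$ that is a quasidisk, is holomorphic near $\overline Z_f$, and has there a single critical point $c_0$, which is simple and lies on $\partial Z_f$. Its rotation number will always be $\theta$. We write $c_j=f^j(c_0)$. The linearization gives a $1$-periodic parametrization
\[
\eta=\eta_f\colon\overline\HH\to\overline Z_f\setminus\{0\},\qquad
\eta(0)=c_1,\qquad f(\eta(t))=\eta(t+\theta).
\]
We call $\operatorname{Im}t$ the \emph{depth} of $\eta(t)$. A \emph{hybrid conjugacy} is a qc conjugacy near the closed Siegel disks that is conformal on the open ones. The Beltrami coefficient of $H$ is $\mu_H$. Standard facts on qc maps can be found in \cite{AIM}.

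\section{Siegel maps}\label{s:siegel}

\subsection{Renormalization of the rotation}\label{ss:rot}
Let $I_-=[\theta-1,0]$, $I_+=[0,\theta]$ and $I=I_-\cup I_+$. The rotation by $\theta$ translates $I_-$ by $\theta$ and $I_+$ by $\theta-1$. Its first return pairs are produced by repeatedly subtracting the shorter of the two lengths from the longer, and \eqref{eq:rot} records one such step. After one period both lengths are multiplied by some $\omega\in(0,1)$.

Thus the first return map to $\omega^nI$ is the same rotation rescaled by $\omega^n$. Let $a_n$ and $b_n$ be the return times of $\omega^nI_-$ and $\omega^nI_+$. The arcs
\begin{equation}\label{eq:tiling}
\omega^nI_-+j\theta\quad(0\le j<a_n),\qquad \omega^nI_++j\theta\quad(0\le j<b_n)
\end{equation}
tile $\mathbb R/\mathbb Z$. Their endpoints are the points $k\theta$ with $0\le k<a_n+b_n$, and those of $\omega^nI$ are $b_n\theta$ and $a_n\theta$. We often state a formula only for the pair $(-,a)$, the version for $(+,b)$ being understood.

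\subsection{Known results}\label{ss:known}
We use the following four theorems.

\smallskip\noindent
(A) (Douady--Ghys, Herman, \'Swi\k{a}tek, see \cite{Do}; Petersen \cite{Pe}.) The polynomial $p$ is a Siegel map. Its Julia set is locally connected and has zero area. Its filled Julia set consists of $\overline Z_p$ and limbs attached at the points $\eta_p(-j\theta)$, $j\ge1$, with diameters tending to $0$. Exactly one external ray lands at each other point of $\partial Z_p$.

\smallskip\noindent
(B) (Avila--Lyubich \cite[\S\S3--4]{AL}.) Any two Siegel maps with rotation number $\theta$ are hybrid conjugate.

\smallskip\noindent
(C) (McMullen \cite[\S4]{McM}.) Let $\Omega$ be a neighborhood of $\overline Z_p$. The points of $\{|z-c_1|<r\}$ that fail to reach $Z_p$ along an orbit in $\Omega$ have area $O(r^{2+\beta})$ for some $\beta>0$.

\smallskip\noindent
(D) (McMullen \cite[\S\S7--8]{McM}.) There is $s$ with $0<|s|<1$ such that the following limits exist in the coordinates $s^{-n}(z-c_1)$. The maps $t\mapsto\eta_p(\omega^nt)$ converge to a homeomorphism $E$ from $\overline\HH$ onto a closed unbounded quasidisk. The iterates $p^{a_n}$ and $p^{b_n}$ converge near $E(\overline\HH)$ to holomorphic maps $P_-$ and $P_+$.

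\smallskip
McMullen rescales at $c_0$; applying $p$ gives the form (D). Statement (C) holds for every Siegel map by (B), because qc maps distort relative area in disks by at most a power.

\subsection{Control of pullbacks}
Let $J\subset\mathbb R/\mathbb Z$ be an arc whose endpoints are not of the form $-j\theta$, $j\ge1$. Let $S(J)\supset\eta_p(J)$ be the closed sector bounded by the internal and external rays through the ends of $\eta_p(J)$. If $0\notin J$, then $p$ maps $S(J-\theta)$ univalently onto $S(J)$. If $0$ is interior to $J$, then $p|S(J-\theta)$ covers $S(J)$ twice and the rest of the plane once.

Let $T_r(J)$ be $S(J)$ without the points where the depth or the Green function exceeds $r$. By (A), small limbs and short ends of external rays give:
\begin{itemize}
\item[$(*)$] for every $\eps>0$ there are $m$ and $r_0$ such that $\operatorname{diam}T_r(J)<\eps$ whenever $|J|\le r\le r_0$ and $J$ avoids $-\theta,\dots,-m\theta$.
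\end{itemize}
In particular, for arcs $J\ni0$ with $|J|\le r$, the sets $T_r(J)$ shrink to $c_1$ as $r\to0$.

\begin{lem}\label{lem:pull}
Let $f$ be a Siegel map and $\eps>0$. For a small disk $D\ni c_1$, let $D_j$ be the component of $f^{-j}(D)$ containing $\eta(-j\theta)$. If $D$ is small enough, then for all $j\ge0$ the map $f^j\colon D_j\to D$ is proper and $\operatorname{diam}D_j<\eps$.
\end{lem}

\begin{proof}
By (B) we may take $f=p$. Take $m$ from $(*)$, a small $r$, an arc $J\ni0$ of length at most $r$ with endpoints outside $\mathbb Z\theta$, and $D\subset\operatorname{int}T_r(J)$. Pullbacks do not cross the bounding rays, so $D_j\subset T_r(J-j\theta)$.

If $J-j\theta$ avoids $-\theta,\dots,-m\theta$, apply $(*)$. Otherwise there is $i\le\min(j,m)$ with $0\in J-(j-i)\theta$. Then $D_{j-i}$ is as small as we wish when $r$ is small. So is $D_j$, which is obtained from it by at most $m$ pullbacks.
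\end{proof}

Note that if $\eta(\omega^nI)\subset D$, then $\eta(\omega^nI_-)\subset D_{a_n}$.

\subsection{Self-similar maps}

\begin{lem}\label{lem:ext}
Let $f,g$ be Siegel maps. If the conjugacy $\eta_g\circ\eta_f^{-1}$ extends conformally near $c_1$, then it extends conformally near $\overline Z_f$.
\end{lem}

\begin{proof}
An extension near $f(x)$, where $x\in\partial Z_f$, lifts to one near $x$, since the local degrees of $f$ and $g$ match. The preimages of an open arc cover $\partial Z_f$.
\end{proof}

A Siegel map $g$ is \emph{self-similar} if $\eta(t)\mapsto\eta(\omega^kt)$ extends to a conformal germ $\sigma$ at $c_1$ for some $k\ge1$. The germ is attracting, because $\eta$ is H\"older. Fix a small round disk $\Delta$ about $c_1$ with $\sigma(\Delta)\subset\Delta$. The iterates of $\sigma$ have bounded distortion on $\Delta$. Suppose that a Beltrami coefficient $\mu$ vanishes on $Z_g$ and is invariant on a neighborhood $\Omega$ of $\overline Z_g$. Then (C) gives
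\begin{equation}\label{eq:deep}
\eps_n(\mu):=\int_\Delta|(\sigma^n)^*\mu|\le C\rho^n,
\end{equation}
where $C$ and $\rho<1$ depend only on $g$, $\Delta$ and $\Omega$.

\begin{prop}\label{prop:self}
There is a self-similar Siegel map with $k=1$. Every self-similar Siegel map is conformally conjugate to it near the closed Siegel disk.
\end{prop}

\begin{proof}
The maps $P_-$ and $P_+$ of (D) act on $E(\overline\HH)$ as the translations by $\theta$ and $\theta-1$. The critical points of $p^{a_n}$ are simple, with values $\eta_p(j\theta)$, $0\le j<a_n$. By \eqref{eq:tiling}, $c_1$ is the only one of these values within parameter distance $\mathrm{const}\cdot\omega^n$ of the image of $\eta_p(\omega^nI_-)$. Likewise $p^{b_n}$ has no critical value that close to the image of $\eta_p(\omega^nI_+)$. So the only critical point of $P_\pm$ on $E(I_\pm)$ is the simple critical point $E(-\theta)$ of $P_-$.

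Take a thin neighborhood of $E(\{\operatorname{Re}t\in I\})$, glue its sides by $P_-\circ P_+^{-1}$, fill in the puncture, and embed the result in $\C$. Let $\pi$ be the quotient map. Then $P_\pm$ descend to a Siegel map $g$ with $\eta_g=\pi\circ E$. It is self-similar because $E(\omega t)=sE(t)$.

Let $f$ be self-similar with germ $\sigma_f$ and exponent $k$, and let $h$ be a hybrid conjugacy from $g$ to $f$. Read the maps $\sigma_f^{-n}\circ h\circ\sigma^{kn}$ in the Koenigs coordinate of $\sigma_f$. They are uniformly qc on a fixed disk about $c_1$, and they agree with $h$ on the part of that disk in $\overline Z_g$. By \eqref{eq:deep} a subsequence converges to a conformal map. Now apply Lemma~\ref{lem:ext}.
\end{proof}

\section{Siegel pacmen}

\subsection{Pacmen and charts}\label{ss:charts}
Let $0\in U\Subset V$ be Jordan domains, and let $\gamma_1$ be an arc from $0$ to $\partial V$. A \emph{full pacman} is a map $f\colon\overline U\to\overline V$, holomorphic in $U$ and fixing $0$, with two properties. First, $f^{-1}(\gamma_1)$ consists of an arc $\gamma_0$ from $0$ and two arcs in $\partial U$ from another preimage $\alpha'$ of $0$, and these meet $\gamma_1$ only at $0$. Second, $f\colon U\setminus\gamma_0\to V\setminus\gamma_1$ is a double branched covering.

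A \emph{pacman} is obtained by choosing a disk $O\ni0$ that avoids the critical value and removing from $U$ the component of $f^{-1}(O)$ at $\alpha'$. We call the new domain $U$ again, and require $f$ to extend locally conformally through $\partial U$. A Siegel pacman is \emph{marked} if $O$ is an invariant subdisk of $Z_f$ and $\gamma_1$ consists of an internal and an external ray meeting at a point that is not precritical. The external rays of our marked pacmen will be inherited from $p$.

We describe renormalization in the coordinate $\zeta$, where $z=\ee(\zeta)$. A tilde denotes a lift to this coordinate. Let $\Sigma$ be the closed half-strip over $\overline V$ between lifts $\Gamma$ and $\Gamma+1$ of $\gamma_1$. The lift $\Gamma_0$ of $\gamma_0$ splits the part of $\Sigma$ over $\overline U$ into a left piece $\Sigma_-$ and a right piece $\Sigma_+$. Let $F_\pm\colon\Sigma_\pm\to\Sigma$ be the lifts of $f$. Then $F_+(\Gamma_0)=\Gamma$, and $F_-=F_++1$ near $\Gamma_0$. In the $\zeta$-plane, ``near'' means within a fixed positive distance.

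A \emph{chart of $f$ in $g$} with times $(a,b)$ is a univalent map $\phi$ near $\Sigma$, tending to $0$ at infinity, such that
\begin{equation}\label{eq:chart}
\phi\circ F_-=g^a\circ\phi\ \text{ near }\Sigma_-,\qquad
\phi\circ F_+=g^b\circ\phi\ \text{ near }\Sigma_+ .
\end{equation}
It follows that $\phi(\zeta+1)=g^a\circ g^{-b}(\phi(\zeta))$ near $\Gamma$. So $\ee\circ\phi^{-1}$ glues the sides of the sector $\phi(\Sigma)$ dynamically. We call $f$ a \emph{pacman renormalization} of $g$ if, in addition, $(g^a,g^b)$ is the first return map to this sector and the orbits before the return fill a neighborhood of $0$ compactly contained in the domain of $g$.

For a Siegel pacman, $\Sigma^y$ and $\Sigma^y_\pm$ denote $\Sigma$ and $\Sigma_\pm$ without the points of depth greater than $y$.

\subsection{Renormalization of Siegel maps}

\begin{lem}\label{lem:pacman}
Let $g$ be a Siegel map. For every large $m$ there is a marked Siegel pacman $f$, with $\partial O$ at depth $1$, that is a renormalization of $g$ with times $(a_m,b_m)$. Its chart satisfies $\phi(\tilde\eta_f(t))=\eta_g(\omega^mt)$, and $\phi(\Sigma^1)$ shrinks to $c_1$ as $m\to\infty$.
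\end{lem}

\begin{proof}
First let $g=p$. Put $a=a_m$, $b=b_m$, $S=S(\omega^mI)$ and $S_\pm=S(\omega^mI_\pm)$. The sectors over the arcs \eqref{eq:tiling} tile the plane. The map $p^b$ sends $S_+$ univalently onto $S(\omega^m[\theta-1,2\theta-1])\subset S_-$. The map $p^a|S_-$ covers $S(\omega^m[2\theta-1,\theta])$ twice and the rest of the plane once. Restrict both maps to the preimage of $S$, and glue the sides of $S$ by $p^a\circ p^{-b}$. This gives the covering structure of a full pacman, with $\gamma_0$ coming from $S_-\cap S_+$ and $\gamma_1$ from the sides of $S$.

To get nested disks, cut $S$ along an arc that crosses each external ray in $S$ once. Let the Green function on this arc be $2^b\eps$ in $S_-$, and let it pass monotonically from $2^b\eps$ to $2^a\eps$ across $S_+$. The gluing matches the two ends of the arc. On the preimage of the arc the Green function is at most $2^{\max(b-a,0)}\eps$ in $S_-$ and equals $\eps$ in $S_+$. So the preimage lies strictly inside the arc.

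Glue a slightly longer sector, fill in the puncture, embed the surface in $\C$, and truncate at depth $1$. The result is a marked Siegel pacman with the stated chart. If $\eps=\eps(m)$ is small enough, then $\phi(\Sigma^1)$ shrinks to $c_1$ by $(*)$.

The set $\phi(\Sigma^1_-)$ is connected, and thanks to the truncation $p^a$ maps it into $\phi(\Sigma^1)$. For large $m$ it therefore lies in the set $D_a$ of Lemma~\ref{lem:pull}. Hence all orbits in the construction stay close to $\overline Z_p$. By (B) we can carry the sector to the plane of any Siegel map $g$ and glue it there.
\end{proof}

\subsection{The fixed pacman}

\begin{prop}\label{prop:fixed}
There is a marked Siegel pacman $f_\star\colon U\to V$, self-similar with $k=1$, that is a renormalization of itself with times $(a_n,b_n)$ for all large $n$. The charts $\phi_n$ have the following properties.
\begin{enumerate}
\item[(a)] $\phi_n(\tilde\eta(t))=\eta(\omega^nt)$ and $\phi_{n+1}=\sigma\circ\phi_n$.
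\item[(b)] For each $y\ge1$, the sets $f_\star^j\phi_n(\Sigma_-^y)$, $0\le j\le a_n$, meet $\partial Z_{f_\star}$, and their diameters tend to $0$ uniformly in $j$ as $n\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $g$, $\sigma$ and $\Delta$ from Proposition~\ref{prop:self}. Extend $\sigma$ univalently to the sector $\eta(\{\operatorname{Re}t\in\omega I\})$ by $\sigma(\eta(t))=\eta(\omega t)$. Choose $D\subset\Delta$ by Lemma~\ref{lem:pull}, with $\sigma(D)\subset D$ and with $\eps$ very small compared to $\Delta$. Let $f_\star$ and $\phi_m$ be given by Lemma~\ref{lem:pacman}, with $\phi_m(\Sigma^1)\subset D$. Put $\phi_n=\sigma^{n-m}\circ\phi_m$.

Equations \eqref{eq:chart} for $\phi_n$ hold over the Siegel disk by \S\ref{ss:rot}. Consider the set of $\zeta\in\Sigma^1_-$ such that $\phi_n(\zeta)\in D_{a_n}$ and \eqref{eq:chart} holds around $\zeta$. It is open and contains the point over $c_1$. It is closed, because $\phi_nF_-(\Sigma^1_-)$ is a compact subset of $D$ and $g^{a_n}\colon D_{a_n}\to D$ is proper. So it is all of $\Sigma^1_-$. Thus $\phi_n$ is a chart of $f_\star$ in $g$, and $g^j\phi_n(\Sigma^1_-)\subset D_{a_n-j}$. For large $n$ the same argument applies to $\Sigma^y_-$ and to any smaller $D$, which gives (b).

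To see that the returns are first returns, suppose $g^j\phi_{n+1}(\zeta)=\phi_{n+1}(\zeta')$ with $\zeta\in\Sigma_-$, $\zeta'\in\Sigma$ and $0<j<a_{n+1}$. Inside the Siegel disk such incidences are described by \eqref{eq:tiling}, so let $\zeta\in\Sigma^1_-$. The small set $g^j\phi_{n+1}(\Sigma^1_-)$ then lies close to $c_1$, and it contains $\eta(j\theta)$. Hence $j$ is a return time of $0$ to $\omega I$, say the $i$-th one, with $0<i<a_n$. The small set $g^i\phi_n(\Sigma^1_-)$ lies in $\Delta$, and $g^j\circ\sigma=\sigma\circ g^i$ on $\phi_n(\Sigma^1_-)$ by continuation from $Z_g$. So $g^i\phi_n(\zeta)=\phi_n(\zeta')$. Every incidence thus descends to level $m$, where the only ones are the common sides of adjacent sectors.

Finally, $\sigma^{-m}\circ\phi_m\circ\ee^{-1}$ extends $\eta_g\circ\eta_{f_\star}^{-1}$ near $c_1$. By Lemma~\ref{lem:ext}, $g$ and $f_\star$ are conformally conjugate near their closed Siegel disks. By (b), for large $n$ this conjugacy carries $\phi_n$ to a chart of $f_\star$ in itself.
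\end{proof}

From now on $Z_\star=Z_{f_\star}$, and $\sigma$ and $\Delta$ refer to $f_\star$, with $\overline\Delta\subset U\setminus\gamma_1$. By (a), $\phi_n\circ\ee^{-1}=\sigma^n$ on $\Delta$.

Any function $g$ that fixes $0$ and is close to $f_\star$ on a neighborhood of $\overline U$ is again a pacman, with the same $V$, $\gamma_1$ and $O$. Indeed, $f_\star$ has no critical point on $\partial U\cup\gamma_0$, and $\gamma_0,\gamma_1$ leave $0$ in different directions. So we can move $\partial U\cup\gamma_0$ by the branch of $g^{-1}\circ f_\star$ close to the identity.

\section{The renormalization operator}\label{s:operator}

Let $\BB(\Omega)$ be the Banach space of bounded holomorphic functions on $\Omega$ that vanish at $0$. Fix a Jordan domain $N$ with $Z_\star\Subset N\Subset U$, and put $\BB=\BB(N)$. Fix also a closed annular neighborhood $A\subset N\setminus\{0\}$ of $\partial Z_\star$.

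By Proposition~\ref{prop:fixed} we can choose $\ell$ so that $\phi=\phi_\ell$, $a=a_\ell$ and $b=b_\ell$ have the following properties. The orbits of $\phi(\Sigma_\pm)$ up to their return are compactly contained in $N$. Those starting over $A$ lie in the interior of $A$. The parts of $\Sigma$ over $A$ and over $\overline V\setminus Z_\star$ are mapped by $\phi$ into $\Delta$.

Call a qc map $H\colon V\to\C$ \emph{admissible} if $H(0)=0$ and $\mu_H$ vanishes on $Z_\star$ and is $f_\star$-invariant on $U$. Put
\[
d(H)=\sup_V|H-\id|,\qquad g_H=H\circ f_\star\circ H^{-1}.
\]
If $d(H)$ is small, then $g_H\in\BB$ and $\|g_H-f_\star\|=O(d(H))$.

\subsection{Gluing}

\begin{lem}\label{lem:glue}
Every $g\in\BB$ close to $f_\star$ has a pacman renormalization $\RR_0g$ with times $(a,b)$, holomorphic on a fixed neighborhood of $\overline U$. Moreover, there is a Jordan domain $V'\Supset V$ such that the following hold.
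\begin{enumerate}
\item[(a)] $\RR_0f_\star=f_\star$, and $\RR_0g$ and its chart depend analytically on $g$.
\item[(b)] If $g'(0)=\ee(\theta+x)$ with $x$ small, then $(\RR_0g)'(0)=\ee(\theta+x')$, where
\[
\theta+x'=\frac{\omega^\ell\theta+ax}{\omega^\ell+(a-b)x}=\theta+\omega^{-2\ell}x+O(x^2).
\]
\item[(c)] If $H$ is admissible and $d(H)$ is small, then $\RR_0g_H=g_{H^\sharp}$ for an admissible $H^\sharp$. It is defined on a fixed neighborhood of $\overline{V'}$, where $H^\sharp-\id=O(d(H))$, and $\mu_{H^\sharp}$ lifts to $\phi^*\mu_H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G_g=g^a\circ g^{-b}$ near $\phi(\Gamma)$, with the branch that continues the one for $f_\star$. Let $\chi$ be a smooth function with bounded gradient that equals $1$ near $\Gamma+1$ and vanishes outside a thin neighborhood of $\Gamma+1$. Near $\Sigma$ define
\[
\tau_g(\zeta)=(1-\chi(\zeta))\,\phi(\zeta)+\chi(\zeta)\,G_g(\phi(\zeta-1)).
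\]
Then $\tau_g(\zeta+1)=G_g(\tau_g(\zeta))$ near $\Gamma$. Since $g(0)=0$, we have $\tau_g/\phi=1+O(\|g-f_\star\|)$ in $C^1$. Also $|\phi'/\phi|$ is bounded away from $0$ and $\infty$. So $\tau_g$ is a qc embedding of a fixed neighborhood of $\Sigma$. Its Beltrami coefficient is $O(\|g-f_\star\|)$, depends analytically on $g$, and vanishes near $\Gamma$ and $\Gamma+1$.

Project this coefficient to a fixed neighborhood of $\overline V$ and extend it by zero. Let $w_g$ solve the Beltrami equation, with $w_g(0)=0$ and $w_g(z)\sim z$ at $\infty$. Then $\phi_g=\tau_g\circ\tilde w_g^{-1}$ is conformal. It depends analytically on $g$, because $\tau_g$ and $w_g$ do; see \cite[p.~345]{Ly}.

The maps
\[
F_{g,-}=\tau_g^{-1}\circ g^a\circ\tau_g,\qquad F_{g,+}=\tau_g^{-1}\circ g^b\circ\tau_g
\]
are defined near $\Sigma_-$ and $\Sigma_+$ and are uniformly close to $F_-$ and $F_+$. From $g^a=G_g\circ g^b=g^b\circ G_g$ we get $F_{g,-}=F_{g,+}+1$ near $\Gamma_0$, and $F_{g,-}(\zeta)=F_{g,+}(\zeta+1)$ near $\Gamma\cap\Sigma_-$. So they project to a single map near $\overline U$. Let $\RR_0g$ be its conjugate by $w_g$. It is holomorphic, the singularity at $0$ being removable. It is a pacman with range $w_g(V)$, arc $w_g(\gamma_1)$ and chart $\phi_g$. The returns are still first returns: the pieces of the orbit adjacent to the sector share a side with it, and the others stay away from it. This gives (a).

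For non-real $x$ the map $g$ is linearizable at $0$. In the logarithm of the linearizing coordinate, $g^a$ and $G_g$ are the translations by the numerator and the denominator in (b). This proves the formula for such $x$, and by continuity for all $x$. The expansion follows from $\omega^\ell(a(1-\theta)+b\theta)=1$, the total length of \eqref{eq:tiling}.

For (c), put $g=g_H$. The Schwarz lemma on $Z_\star$ gives $H(z)/z=1+O(d(H))$. So $\tau_g^{-1}\circ H\circ\phi$ is defined on a fixed neighborhood of $\Sigma$ and is $O(d(H))$-close to the identity. It commutes with the unit translation near $\Gamma$, and it conjugates $F_\pm$ to $F_{g,\pm}$. Let $H^\sharp$ be its projection followed by $w_g$, and take $V'$ slightly larger than $V$.
\end{proof}

\subsection{Normalization}\label{ss:norm}
We now choose the embedding of the glued surface so that conformal changes of variable are contracted. We do this by pinning down a piece of the critical orbit.

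Let $\mathcal H$ be the Hilbert space of square-integrable holomorphic functions on $V'$ that vanish at $0$. Let $\Pi_M$ be the orthogonal projection onto the subspace of functions vanishing at $c_1(f_\star),\dots,c_M(f_\star)$. By Montel's theorem and the identity theorem,
\begin{equation}\label{eq:proj}
\sup_V|\Pi_MP|\le o(1)\,\|P\|_{\mathcal H}\qquad\text{as }M\to\infty,
\end{equation}
uniformly in $P$. There is a unique $\kappa_g\in\ker\Pi_M$ such that $k_g=\id+\kappa_g$ sends $c_j(f_\star)$ to $c_j(\RR_0g)$ for $1\le j\le M$. Define
\[
\RR g=k_g^{-1}\circ\RR_0g\circ k_g .
\]
The number $M$ is fixed in the proof of Lemma~\ref{lem:conv}.

Parts (a) and (b) of Lemma~\ref{lem:glue} hold for $\RR$ too. It maps a neighborhood of $f_\star$ in $\BB$ analytically into $\BB(U')$, for some Jordan domain $U'\Supset U$. The restriction $\BB(U')\to\BB$ is compact. Composing the two maps in either order gives compact analytic operators on $\BB(U')$ and on $\BB$, both denoted by $\RR$. The first acts on pacmen and is the operator of Theorem~\ref{thm:main}. We work with the second until the last step.

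\subsection{The hybrid class}\label{ss:hybrid}
The spectral subspace of $D\RR(f_\star)$ for the open unit disk has finite codimension. The strong stable manifold theorem \cite[\S5]{HPS} gives a local submanifold $\WW$ tangent to it, with $\RR(\WW)\subset\WW$, on which orbits converge exponentially to $f_\star$. For each $\rho<1$ there is $\eps>0$ such that $\WW$ contains every $g$ with $\|\RR^ng-f_\star\|\le\eps\rho^n$ for all $n\ge0$. We take $\WW$ so small that
\begin{equation}\label{eq:normal}
D\RR(g)\colon\BB/T_g\WW\to\BB/T_{\RR g}\WW\quad\text{is invertible for all }g\in\WW .
\end{equation}
This is possible because it holds at $f_\star$.

For admissible $H$ put $\|H\|=d(H)+\sup_{n\ge0}\eps_n(\mu_H)$, with $\eps_n$ as in \eqref{eq:deep}.

\begin{lem}\label{lem:conv}
For every $K$ there are $C,\beta>0$ and $\rho<1$ with the following property. Let $H=H_0$ be admissible and $K$-qc, with $\|H\|$ small enough. Then $\RR^ng_H=g_{H_n}$ for admissible $K$-qc maps $H_n$ with
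\[
\|H_n\|\le C\rho^n\|H\|^\beta .
\]
In particular $g_H\in\WW$. For $n\ge1$ the map $H_n$ is defined near $\overline V$, and the chart of $g_{H_n}$ in $g_{H_{n-1}}$ is $H_{n-1}\circ\phi\circ\tilde H_n^{-1}$.
\end{lem}

\begin{proof}
Put $g=g_H$, $d=d(H)$ and $H_1=k_g^{-1}\circ H^\sharp$. On $V'$ write
\[
H^\sharp=\id+P+Q,
\]
where $Q$ is the Cauchy transform of $\dbar H^\sharp|V'$ minus its value at $0$, and $P\in\mathcal H$. Since $H^\sharp$ is $K$-qc and bounded on a larger domain, $\partial H^\sharp$ is bounded in $L^r(V')$ for some $r=r(K)>2$. Also $\|\mu_{H^\sharp}\|_{L^1(V')}=O(\eps_0(\mu_H))$. H\"older's inequality gives
\[
\|Q\|_\infty\le C_K\,\eps_0(\mu_H)^{2\beta},\qquad \beta=\beta(K)\in(0,1/2).
\]

We have $\|P\|_{\mathcal H}\le C(d+\|Q\|_\infty)$, with $C$ independent of $M$ and $K$. At the points $c_j(f_\star)$, $1\le j\le M$, the function $\kappa_g$ equals $P+Q$. Hence $\kappa_g=O_M(d)$ and $\kappa_g=P-\Pi_MP+O_M(\|Q\|_\infty)$. Therefore
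\[
H_1=\id+\Pi_MP+O_M(\|Q\|_\infty+d^2)\qquad\text{on }V.
\]
By \eqref{eq:proj} we can fix $M$, independently of $K$, so that for small $d$
\[
d(H_1)\le\tfrac12\,d(H)+C'_K\,\eps_0(\mu_H)^{2\beta}.
\]

Now repeat the construction. We have $\eps_j(\mu_{H_n})=\eps_{j+n\ell}(\mu_H)$. By \eqref{eq:deep} this is at most $\min(\|H\|,C\rho^n)\le(C\rho^n\|H\|)^{1/2}$. So the displayed inequality can be iterated indefinitely, and it gives the stated bound with a larger $\rho<1$.
\end{proof}

\begin{cor}\label{cor:siegel}
Let $h$ be a hybrid conjugacy from $f_\star$ to a Siegel map $f$. For large $m$ there is an admissible $H$, with dilatation at most that of $h$ and with $\|H\|\to0$ as $m\to\infty$, such that $g_n=\RR^ng_H\in\WW$ and the maps
\[
\Phi_n=h\circ\phi_{m+n\ell}\circ\tilde H_n^{-1}\qquad(n\ge0)
\]
are conformal. For $n\ge1$, $g_n$ is a pacman renormalization of $f$ with chart $\Phi_n$.
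\end{cor}

\begin{proof}
By Proposition~\ref{prop:fixed}(b), for large $m$ the orbits of $\phi_m(\Sigma_\pm)$ lie where $h$ is a conjugacy. So $\phi_m^*\mu_h$ projects to a coefficient on $V$ that is invariant on $U$. Extend it by zero, and let $H$ be the solution normalized like $w_g$. By \eqref{eq:deep} this coefficient tends to $0$ in measure as $m\to\infty$, and $\eps_n(\mu_H)=\eps_{n+m}(\mu_h)$. Hence $\|H\|\to0$, and Lemma~\ref{lem:conv} applies. The map $\Phi_0$ is conformal by the choice of $H$, and $\Phi_n$ is its composition with the $n$ charts of that lemma.
\end{proof}

For a map $g$ and a vector field $X$ put
\[
\delta_gX=X\circ g-g'X .
\]
If $X$ is continuous and $\mu=\dbar X$ is bounded, then
\begin{equation}\label{eq:dbar}
\dbar(\delta_gX)=g'\cdot(g^*\mu-\mu).
\end{equation}
Let $g$ be a Siegel map. We say that a holomorphic function is \emph{horizontal} on a set if it equals $\delta_gX$ there for such an $X$, with $X(0)=0$ and $\mu=0$ on $Z_g$.

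\begin{cor}\label{cor:hor}
Let $H$ be admissible, $K$-qc and defined near $\overline V$, with $\|H\|$ small enough in terms of $K$. If $v$ is horizontal for $g_H$ on $H(\overline U)$, then $v\in T_{g_H}\WW$.
\end{cor}

\begin{proof}
Write $v=\delta_{g_H}X$, and cut $X$ off outside $H(\overline V)$ so that it has compact support. By \eqref{eq:dbar}, $\mu=\dbar X$ is invariant on $H(U)$. Let $w_t$ be the normalized solution for $t\mu$. Its velocity at $t=0$ is $X$. The maps $w_t\circ H$ are admissible, and $\|w_t\circ H\|\to\|H\|$ as $t\to0$. By Lemma~\ref{lem:conv}, applied with $2K$, the analytic curve $w_t\circ g_H\circ w_t^{-1}$ lies in $\WW$ for small $t$. Its tangent vector is $v$.
\end{proof}

\section{Density of horizontal vectors}\label{s:density}

\subsection{The quadratic polynomial}
The second preimage of $0$ under $p$ is $-\lambda$.

\begin{keylem}\label{key}
Let $\Omega\not\ni-\lambda$ be a closed Jordan neighborhood of $\overline Z_p$. Let $v$ be holomorphic near $\Omega$, with $v(0)=v'(0)=0$. Then $v$ is a uniform limit of functions that are horizontal for $p$ on $\Omega$.
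\end{keylem}

\begin{proof}
By Runge's theorem we may assume that $v(z)/z^2$ is a polynomial in $1/(z+\lambda)$. Choose a small disk $B$ about $-\lambda$, disjoint from $\Omega$, with $p(B)\subset Z_p$. Change $v$ on a compact part of $B$ to get a smooth function $u$ on $\C$. Put
\[
\nu=\frac{\dbar u}{p'},\qquad \mu=-\sum_{k\ge0}(p^k)^*\nu .
\]
An orbit visits $B$ at most once, so the terms have disjoint supports. Thus $\mu$ is bounded, has compact support, vanishes on $Z_p$, and satisfies $p^*\mu-\mu=\nu$.

Let $X$ be the bounded solution of $\dbar X=\mu$ with $X(0)=0$. By \eqref{eq:dbar}, the function $\delta_pX-u$ is entire. It is $O(z^2)$ both at $0$ and at $\infty$, so it equals $cz^2$. Since $\delta_p(z)=-z^2$, we get $\delta_p(X+cz)=u$, and $u=v$ on $\Omega$.
\end{proof}

\subsection{Potentials}
Apply Corollary~\ref{cor:siegel} to $f=p$. Fix $m$ so large that Corollary~\ref{cor:hor} applies to all $H_n$ with $n\ge1$. This gives maps $g_n\in\WW$ and $\Phi_n$. We use the symbols $\Sigma$, $\Gamma$, $F_\pm$ also for the pacmen $g_n\colon H_n(U)\to H_n(V)$, and we do not distinguish vector fields from their lifts.

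Let $g$ be a Siegel map. A \emph{potential} of a function $v$ is a holomorphic vector field $Y$ on $Z_g$ with $Y(0)=0$ and $\delta_gY=v$. In the linearizing coordinate $w$, the operator $\delta_g$ multiplies $w^k$ by $\lambda^k-\lambda$. For $k\ge2$ we have $|\lambda^k-\lambda|\ge\mathrm{const}/k$. So a holomorphic $v$ has a potential exactly when $v(0)=v'(0)=0$. No bound on $Y$ at $\partial Z_g$ will be needed.

We use two consequences of the chain rule. The first is
\begin{equation}\label{eq:sum}
\delta_{g^k}X=\sum_{j<k}\big((g^{k-1-j})'\circ g^{j+1}\big)\cdot(\delta_gX)\circ g^j .
\end{equation}
The second holds when $\Phi\circ F=g^k\circ\Phi$, with $\Phi^*X=(X\circ\Phi)/\Phi'$:
\begin{equation}\label{eq:nat}
\delta_F(\Phi^*X)=\frac{(\delta_{g^k}X)\circ\Phi}{\Phi'\circ F}.
\end{equation}

The next lemma says that $D\RR$ acts on potentials by pullback, up to fields that are holomorphic across the boundary.

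\begin{lem}\label{lem:pot}
Let $\Psi$ be the chart of $g_{n+1}$ in $g_n$, and let $Y$ be a potential of $v\in\BB$ for $g_n$. Then $D\RR(g_n)v$ has a potential $Y_1$ such that $\Psi^*Y-Y_1$ extends holomorphically near $\Sigma$.
\end{lem}

\begin{proof}
Let $\Psi_t$ be the chart of $\RR(g_n+tv)$ in $g_n+tv$, and put $\xi=\dot\Psi/\Psi'$ at $t=0$. This field is holomorphic near $\Sigma$. On the Siegel disk the $t$-derivative of $(g_n+tv)^a$ is $\delta_{g_n^a}Y$. Differentiating \eqref{eq:chart} and using \eqref{eq:nat}, we get
\[
\dot F_\pm=\delta_{F_\pm}Y_1,\qquad\text{where }Y_1=\Psi^*Y-\xi .
\]
Subtracting these two equations near $\Gamma_0$ gives $Y_1(\zeta+1)=Y_1(\zeta)$ near $\Gamma$. So $Y_1$ projects to the punctured Siegel disk of $g_{n+1}$, where $\delta_{g_{n+1}}Y_1=D\RR(g_n)v$. The right side is holomorphic and vanishes at $0$. By the Laurent expansion in the linearizing coordinate, the same is true of $Y_1$.
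\end{proof}

Conversely, every potential for $g_0$ comes from one for $p$.

\begin{lem}\label{lem:spread}
Let $Y_0$ be a potential of $v\in\BB$ for $g_0$. There is a holomorphic vector field $Y$ on $Z_p$ with $Y(0)=0$ such that $\delta_pY$ extends holomorphically near $\overline Z_p$, and $Y-(\Phi_0)_*Y_0$ extends holomorphically near $c_1$.
\end{lem}

\begin{proof}
Identify $\partial Z_p$ with $\mathbb R/\mathbb Z$. For objects defined on the inner side of an arc, write $\equiv$ if their difference extends holomorphically across the arc. The field $W=(\Phi_0)_*Y_0$ is defined on the inner side of a neighborhood of $\omega^mI$. By \eqref{eq:nat},
\begin{equation}\label{eq:W}
\delta_{p^{a_m}}W\equiv0\ \text{ on }\omega^mI_-,\qquad
\delta_{p^{b_m}}W\equiv0\ \text{ on }\omega^mI_+ .
\end{equation}

For each arc $J=\omega^mI_\pm+j\theta$ of \eqref{eq:tiling}, the map $p^j$ is conformal near $\omega^mI_\pm$. Put $W_J=(p^j)_*W$. At an endpoint $k\theta$ of $J$, where $0\le k<a_m+b_m$, the field $W_J$ is congruent to the image under $p^k$ of the germ of $W$ at $c_1$. For $k=j$ this is the definition, and for the other endpoint it follows from \eqref{eq:W} at $c_1$. Hence $W_J\equiv W_{J'}$ at the common endpoint of adjacent arcs.

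Cover a neighborhood of $\overline Z_p$ by $Z_p$ and by thin neighborhoods of the arcs $J$. Assign $0$ to the first set and $W_J$ to the others. The differences form a holomorphic additive cocycle. Solving the Cousin problem, we obtain a holomorphic field $Y$ on $Z_p$ with $Y\equiv W_J$ on every $J$. Subtract a constant to make $Y(0)=0$.

If $J+\theta$ is the next arc in its family in \eqref{eq:tiling}, then $\delta_pY\equiv W_{J+\theta}\circ p-p'W_J=0$ on $J$. On the last arc of each family, $\delta_pY\equiv0$ is a restatement of \eqref{eq:W}.
\end{proof}

\subsection{The tangent space to $\WW$}

\begin{prop}\label{prop:tangent}
The space $T_{g_0}\WW$ contains every $v\in\BB$ with $v'(0)=0$.
\end{prop}

\begin{proof}
Let $Y_0$ be a potential of $v$, and take $Y$ from Lemma~\ref{lem:spread}. Apply the Key Lemma to $\delta_pY$ on a small closed neighborhood $\Omega$ of $\overline Z_p$. It gives fields $X_k$ such that the functions $\delta_pX_k$ are horizontal and converge to $\delta_pY$ uniformly on $\Omega$.

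Put $v_n=D\RR^n(g_0)v$, and let $Y_n$ be the potentials given successively by Lemma~\ref{lem:pot}. By Proposition~\ref{prop:fixed} we can fix $n\ge1$ with two properties. The orbits of $\Phi_n(\Sigma_\pm)$ up to their return lie in the interior of $\Omega$. The set $\Phi_n(\Sigma)\setminus Z_p$ lies in the neighborhood of $c_1$ from Lemma~\ref{lem:spread}. Adding up the differences in Lemmas \ref{lem:pot} and~\ref{lem:spread}, we see that
\[
\xi=\Phi_n^*Y-Y_n
\]
extends holomorphically near $\Sigma$. We claim that $v_n$ is a uniform limit of horizontal functions on $H_n(\overline U)$.

Near $\Sigma$ put $\Xi_k=\Phi_n^*X_k-\xi$. Over the Siegel disk
\[
\Xi_k=Y_n+\Phi_n^*(X_k-Y),
\]
so $\Xi_k$ is holomorphic there and bounded at infinity. Let $\dot F_\pm$ be the lifts of $v_n$. The functions $\delta_{F_\pm}\Xi_k-\dot F_\pm$ are holomorphic near $\Sigma_\pm$. Formulas \eqref{eq:sum} and \eqref{eq:nat} express them through $\delta_pX_k-\delta_pY$, first over the Siegel disk and then everywhere by continuation. This difference vanishes at $0$, so it is $o(1)|z|$ on $\Omega$ as $k\to\infty$. Since $|\Phi_n'\circ F_\pm|\asymp|\Phi_n|$, we conclude that
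\begin{equation}\label{eq:approx}
\delta_{F_\pm}\Xi_k\to\dot F_\pm\qquad\text{uniformly near }\Sigma_\pm .
\end{equation}

Subtract the two relations \eqref{eq:approx} near $\Gamma_0$. This shows that $r_k(\zeta)=\Xi_k(\zeta+1)-\Xi_k(\zeta)$ is holomorphic and tends to $0$ uniformly near $\Gamma$. In particular $\dbar\Xi_k$ projects to a bounded coefficient $\nu_k$ near $H_n(\overline V)$. It vanishes on the Siegel disk, and by \eqref{eq:dbar} it is invariant near $H_n(\overline U)$.

Take $\chi$ as in Lemma~\ref{lem:glue}. The field $\Xi_k(\zeta)-\chi(\zeta)r_k(\zeta-1)$ is periodic, so it projects to a continuous field near $H_n(\overline V)$ that vanishes at $0$. Its $\dbar$-derivative is $\nu_k$ plus a term tending to $0$ in $L^\infty$. Subtract the Cauchy transform of that term, normalized to vanish at $0$. We obtain a field $\widehat X_k$ with $\dbar\widehat X_k=\nu_k$, so $\delta_{g_n}\widehat X_k$ is horizontal on $H_n(\overline U)$. Both corrections tend to $0$ uniformly. By \eqref{eq:approx}, $\delta_{g_n}\widehat X_k\to v_n$, as claimed.

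The space $T_{g_n}\WW$ is closed, so it contains $v_n$ by Corollary~\ref{cor:hor}. By \eqref{eq:normal}, $v\in T_{g_0}\WW$.
\end{proof}

\section{Hyperbolicity Theorem}\label{s:hyp}

\subsection{The spectrum}

\begin{prop}\label{prop:spec}
The operator $D\RR(f_\star)$ has the simple eigenvalue $\omega^{-2\ell}>1$, and the rest of its spectrum lies in the open unit disk. Near $f_\star$, the manifold $\WW$ coincides with the hyperplane $\{g'(0)=\lambda\}$.
\end{prop}

\begin{proof}
The codimension of $\WW$ is the total multiplicity of the eigenvalues of modulus at least $1$. By Proposition~\ref{prop:tangent} it is at most one. By Lemma~\ref{lem:glue}(b), the functional $v\mapsto v'(0)$ is an eigenvector of the adjoint operator with eigenvalue $\omega^{-2\ell}$. This proves the first claim.

The same lemma shows that $\lambda$ is a repelling fixed point for the action of $\RR$ on multipliers. So $\WW$ lies in the hyperplane. Having codimension one, it is open there.
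\end{proof}

\subsection{Siegel disks on the stable manifold}

\begin{lem}\label{lem:stable}
Every $g\in\WW$ close to $f_\star$ is a Siegel map.
\end{lem}

\begin{proof}
Shrink $\WW$, keeping it forward invariant. We show by induction on $T$ that $c_1(g),\dots,c_T(g)$ are distinct points of $A$ for all $g\in\WW$. This is clear for $T=2$. Assume it for $T$, and apply it to $\RR g$.

The map $\psi=k_g^{-1}\circ w_g\circ\ee$ projects $F_{g,\pm}$ to $\RR g$. It sends $\zeta_1=\tau_g^{-1}(c_1(g))$ to the critical value of $\RR g$. For $i<T$ put $\zeta_{i+1}=F_{g,-}(\zeta_i)$ if $\zeta_i$ is to the left of $\Gamma_0$, and $\zeta_{i+1}=F_{g,+}(\zeta_i)$ otherwise. Then $\psi(\zeta_i)=c_i(\RR g)\in A$. For $g=f_\star$ this rule sends every point that is near $\Sigma$ and over $U$ into $\Sigma$ itself. So errors do not accumulate: every $\zeta_i$ is within $O(\|g-f_\star\|)$ of the part of $\Sigma$ over $A$, and the rule is well defined.

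The $g$-orbit of $c_1(g)$ passes through the distinct points $\tau_g(\zeta_1),\dots,\tau_g(\zeta_T)\in\Delta$. By the choice of $\ell$, it stays in $A$ up to the last of them. It also passes through $c_2(g)\notin\Delta$. So its first $T+1$ points are distinct and lie in $A$. This completes the induction.

Thus $c_j(f_\star)\mapsto c_j(g)$ is a holomorphic motion over any disk in $\WW$ centered at $f_\star$. By the $\lambda$-lemma \cite{MSS,Sl} it extends to a motion of $\partial Z_\star$. The image is a quasicircle in $A$ surrounding $0$, and $g$ maps it homeomorphically onto itself. By the argument principle, $g$ is a conformal automorphism of the enclosed disk. The quasicircle contains a preimage of $c_1(g)$, and the only such preimage in $A$ is $c_0(g)$. Hence $g$ is a Siegel map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The pacman $f_\star$ and the operator $\RR$ on $\BB(U')$ were constructed in Proposition~\ref{prop:fixed} and \S\ref{ss:norm}.

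Suppose that a Siegel pacman $f$ with rotation number $\theta$ is a renormalization of itself. By \S\ref{ss:rot}, its gluing map is affine with slope $\omega^{-k}$ in the parameter $t$, for some $k\ge1$. It sends the critical value $c_j$ of the return map to $c_1$. Precomposing it with $f^{j-1}$ shows that $f$ is self-similar. Now (1) follows from Proposition~\ref{prop:self}.

The derivatives of $\RR$ on $\BB$ and on $\BB(U')$ are products of the same two operators in opposite orders. They therefore have the same nonzero eigenvalues, with multiplicities. Also, an orbit converges to $f_\star$ in one space exactly when it does in the other. So Proposition~\ref{prop:spec} holds in $\BB(U')$, and $f_\star$ is hyperbolic with local stable manifold $\{g'(0)=\lambda\}$. The unstable manifold is a curve transverse to this hyperplane, so the multiplier parametrizes it. This proves (2). Lemma~\ref{lem:stable} gives (3), and Corollary~\ref{cor:siegel} gives (4). \qed

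\end{document}
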